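# A Dichotomy for Dynamic Spatial Pricing by Vehicle Service Providers

Claude

*Autonomous unpublished manuscript*

## Abstract

A vehicle service provider with a finite fleet and random demand can adapt the price of each origin-destination pair to the current positions of its vehicles. The resulting dynamic program has exponentially many states. For every family of demand curves, we determine whether its value can be approximated efficiently and arbitrarily well on all networks. If the curves are exponential with a common price sensitivity, a randomized polynomial-time algorithm computes the optimal payoff, and a policy attaining it, within any factor $1-\varepsilon$. For every other family, approximating the optimal payoff within some constant factor is NP-hard. The same boundary governs the value of vehicles: the optimal payoff is concave in the fleet size on every network if and only if the family is exponential. In that case, the optimal prices are described by a finite-fleet analogue of effective resistances, which are functions of distances in a hyperbolic space.

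## 1 Introduction

Ride-hailing platforms, car-sharing companies, and robotaxi operators use prices both to earn revenue and to position their fleets. Each ride brings a fare, possibly with some ad revenue, and it also moves a vehicle. The right price for a ride therefore depends on where all the other vehicles are.

Yu, Wei, and Berry [1] analyzed this problem for a continuum of vehicles and linear demand. They expressed the optimal prices through the effective resistances of an electrical network. Their first proposed direction for future work is the *closed queueing network*, where requests are random and the fleet is finite. This is the standard stochastic model of vehicle sharing [2, 3]. With $N$ locations and $K$ vehicles, it has $\binom{N+K-1}{K}$ states even when travel is instantaneous. The literature has therefore concentrated on static prices and limiting regimes.

### 1.1 Our Work

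We study the optimal dynamic policy itself and ask three questions.

*Q1: For which demand curves can the provider solve its pricing problem efficiently on every network?*

*Q2: What replaces effective resistances when the fleet is finite?*

*Q3: Does each additional vehicle contribute no more than the previous one?*

Our answers are collected in Theorem 2.2 and consist of three parts.

**1. Efficient pricing under exponential demand (Theorems 3.2 and 6.1).** When all demand curves are exponential with one price sensitivity, we give a fully polynomial randomized approximation scheme for the optimal payoff and an equally efficient policy. The network is arbitrary. The method also handles time-varying demand and deterministic travel times.

**2. Finite-fleet resistances (Theorem 4.1).** In the same case, the second differences of the value function equal $\ln\cosh$ of hyperbolic distances. They determine how moving one vehicle changes the price of any ride. The underlying property also makes the payoff concave in $K$.

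**3. Hardness for all other demand curves (Theorems 5.4 and 5.5).** For any other family, the payoff is NP-hard to approximate within some constant factor, and on some network it is not concave in $K$. This covers linear demand, logit demand, bounded demand curves, arbitrarily small perturbations of an exponential, and two exponentials with different sensitivities. Neither travel times nor time-varying demand are needed.

The third part is our main technical contribution. We compare the gain from a thicker market with the loss from serving more rides on a congested arc. These effects cancel at every scale only for exponential demand, and we show that any failure to cancel can store a bit.

### 1.2 Related Work

#### 1.2.1 Pricing in Closed Vehicle Networks

Without travel times, static prices achieve a fraction $K/(K+N-1)$ of the optimum for concave objectives [2, 3]. Travel times are treated in [3, 4]. Elmachtoub and Shi [5] recently found the tight guarantee for static prices, which is $K/(K+\min\{K,N\}-1)$ without travel times and can approach $1/2$. Dynamic policies are known to be asymptotically optimal in large hub-and-spoke networks [6] and for large fleets [7, 8]. For fixed prices, concavity of throughput in the fleet size is classical [9]. To our knowledge, no approximation scheme for the optimal dynamic policy on general networks was known for any demand curve.

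#### 1.2.2 Exponential Demand and Approximate Counting

The linearization of the Bellman equation under exponential demand goes back to Gallego and van Ryzin [10]; see also Todorov [11]. It leaves a linear problem of exponential size. We reduce that problem to counting weighted integer flows and apply the recent algorithm of Chen and Liu [12] as a black box. Our structural result uses the Lorentzian polynomials of Brändén and Huh [13], which were applied to integer flows in [14, 15].

#### 1.2.3 Hardness of Network Control

Hardness is known for multiclass queueing networks [16], online stochastic matching [17], and deterministic dispatching with non-concave rewards [18]. These results do not classify demand curves. We borrow from Sly [19] the general idea of encoding a bit in two coexisting phases of a gadget. Our gadget and its analysis are different.

## 2 Model

### 2.1 Users' Demand

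The locations $\mathcal N=\{1,\dots,N\}$ and the arcs $\mathcal A\subseteq\mathcal N\times\mathcal N$ form a strongly connected directed graph. As in [5], round trips $(i,i)$ are allowed.

A *demand curve* is a non-increasing function $D:\mathbb R\to[0,\infty)$, not identically zero, with $pD(p)\to0$ as $p\to\infty$. We fix a nonempty family $\mathcal D$ of demand curves. Arc $(i,j)$ has a volume $\theta_{ij}>0$ and a curve $D_{ij}\in\mathcal D$. At price $p$, its users request rides at Poisson rate $\theta_{ij}D_{ij}(p)$. As in [1], prices may be negative.

We call $\mathcal D$ *exponential* if there is one $\gamma>0$ such that every $D\in\mathcal D$ is a multiple of $e^{-\gamma p}$ on all of $\mathbb R$. In that case we choose the unit of money and the volumes so that every curve is $e^{-p}$.

### 2.2 Provider's Decisions, Ad Revenue, and Cost

The state $x\in\mathbb Z_{\ge0}^N$, with $\sum_ix_i=K$, records the vehicles' positions. A request on $(i,j)$ is lost if $x_i=0$. Otherwise the state moves immediately to $x^{ij}=x-\mathbf e_i+\mathbf e_j$, and the provider earns $p+b_{ij}$. Here $b_{ij}\in\mathbb R$ is the *margin*, i.e., the ride's ad revenue minus its cost.

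A policy sets prices using the past and possibly its own randomness. Each policy's prices are bounded below, and the price $+\infty$ closes an arc.

### 2.3 Provider's Problem

Let $V_T(x)$ be the optimal expected payoff over a time interval of length $T$. The provider's optimal time-average payoff is $\Pi^*(K)=\lim_{T\to\infty}V_T(x)/T$. Define

$$
H_D(z)=\sup_pD(p)(p+z),\qquad
\mathcal Lu(x)=\sum_{(i,j)\in\mathcal A:\,x_i>0}\theta_{ij}H_{D_{ij}}\big(b_{ij}+u(x^{ij})-u(x)\big).
$$

Each $H_D$ is finite, non-negative, convex, non-decreasing, and unbounded, and $H_D(-\infty)=0$. We use the following standard characterization. **Every proof appears in the appendix.**

**Proposition 2.1.** *The limit $\Pi^*(K)$ exists, does not depend on $x$, and equals $\inf_u\max_x\mathcal Lu(x)$.*

In computational statements, volumes and margins are rational. "Polynomial time" means polynomial in the input length, $K$, $\max|b_{ij}|$, and $1/\varepsilon$.

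**Theorem 2.2 (Dichotomy).** *Let $\mathcal D$ be any nonempty family of demand curves.*

1. *If $\mathcal D$ is exponential, then $\Pi^*(K)$ can be approximated within a factor $1\pm\varepsilon$ in randomized polynomial time, and it is concave in $K$ on every network.*
2. *Otherwise, there is $\varepsilon_{\mathcal D}>0$ such that approximating $\Pi^*(K)$ within a factor $1\pm\varepsilon_{\mathcal D}$ is NP-hard, and there is a network on which it is not concave in $K$.*

The first part follows from Theorems 3.2 and 4.1, and the second from Theorems 5.4 and 5.5.

## 3 Optimal Spatial Pricing Under Exponential Demand

In this section and the next, $\mathcal D$ is exponential. Let $w_{ij}=\theta_{ij}e^{b_{ij}-1}$, and define a matrix $Q$ on the state space by

$$
QZ(x)=\sum_{(i,j)\in\mathcal A:\,x_i>0}w_{ij}Z(x^{ij}).
$$

The following proposition is the network form of the linearization in [10, 11].

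**Proposition 3.1.** *$\Pi^*(K)$ is the Perron eigenvalue of $Q$. If $\psi$ is its positive eigenvector and $u^*=\ln\psi$, the optimal prices are*

$$
p^*_{ij}(x)=1-b_{ij}+u^*(x)-u^*(x^{ij}).\tag{1}
$$

The matrix $Q$ is too large to write down, but the provider does not need to do so.

**Theorem 3.2.** *For every network and $\varepsilon\in(0,1)$, a randomized polynomial-time algorithm estimates $\Pi^*(K)$ within a factor $1\pm\varepsilon$ with probability at least $3/4$. Moreover, a randomized policy earns a time-average expected payoff of at least $(1-\varepsilon)\Pi^*(K)$. It operates in identical periods and uses polynomial time in each period.*

**Remark 1:** Theorem 3.2 differs from earlier guarantees in two ways.

- First, it compares the policy with the true dynamic optimum, which can be far below the fluid bound.
- Second, the loss can be made arbitrarily small on every instance. The fleet need not be large relative to the network.

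## 4 Influence Between Vehicles

Fix the positions $y$ of $K-2$ vehicles. We define the *finite-fleet resistance* between $i$ and $j$ by

$$
R_{ij}=u^*(y+\mathbf e_i+\mathbf e_j)-\tfrac12u^*(y+2\mathbf e_i)-\tfrac12u^*(y+2\mathbf e_j).\tag{2}
$$

To explain the name, consider the fluid model of [1] with no active price bound, and let $\boldsymbol L$ be its Laplacian. A balanced injection $d$ of vehicles changes the optimal payoff by a linear term minus $d^\intercal\boldsymbol L^+d$. The second difference corresponding to (2) is thus exactly the effective resistance used there.

**Theorem 4.1.** *For every $y$, there are points $v_1,\dots,v_N$ in a hyperbolic space such that*

$$
R_{ij}=\ln\cosh\operatorname{dist}(v_i,v_j).
$$

*In particular, $R_{ij}\ge0$ and $R_{ik}\le R_{ij}+R_{jk}+\ln2$. Moving a vehicle from $k$ to $l$ changes the price on arc $(i,j)$ by*

$$
p^*_{ij}(y+\mathbf e_i+\mathbf e_l)-p^*_{ij}(y+\mathbf e_i+\mathbf e_k)=R_{jk}-R_{ik}-R_{jl}+R_{il}.\tag{3}
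$$

*Furthermore, $\Pi^*(K)$ is concave in $K$.*

**Remark 2:** Equation (3) has two consequences.

- First, the four-term combination that measures the influence of ad revenues in [1] also measures, with $R$ as in (2), the influence of a single vehicle.
- Second, take $k=j$ and $l=i$. Moving a vehicle from an arc's destination to its origin lowers the arc's price by exactly $2R_{ij}$.

## 5 General Demand Curves

In this section, $\mathcal D$ is not exponential.

### 5.1 Market Thickness and Congestion

Let $\mathcal C$ be the set of locally uniform limits of finite sums $\sum_k\theta_kH_{D_k}(b_k+\cdot)$, where $\theta_k>0$ and $D_k\in\mathcal D$. These functions describe bundles of arcs.

**Lemma 5.1.** *There are a $C^2$ function $H\in\mathcal C$, with $H''>0$ and $H(-\infty)=0$, and a number $b$ such that*

$$
f_0(s)=\inf_z\big[s^2H(2z)+H(b-2z)\big]
$$

*is not concave on $[0,\infty)$.*

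**Remark 3:** Suppose that each of $s$ vehicles can reach each of $s$ vacant locations, while the return traffic uses a fixed set of arcs. The outbound market grows as $s^2$, and $f_0(s)$ is the payoff of the cycle.

- Under exponential demand, $f_0$ is linear. The thicker outbound market exactly offsets the congested return.
- Under the linear demand of [1], taking $H=H_D$ and $b>-2$ gives $f_0(s)\propto s^2/(1+s^2)$, which is convex near zero.

We fix $H$ and $b$ from Lemma 5.1.

### 5.2 Layered Markets

A *layered market* has $n$ layers, each representing many locations. The density $\rho_\ell\in[0,1]$ is the fraction of locations in layer $\ell$ that hold a vehicle. Each layer has a concave quadratic reward $g_\ell$. Some ordered pairs of distinct layers are joined by a *link*, which has a volume and a margin. For potentials $\lambda\in\mathbb R^n$, let

$$
\mathcal H(\rho,\lambda)=\sum_\ell g_\ell(\rho_\ell)+\sum_{(\ell,\ell')}\theta_{\ell\ell'}\rho_\ell(1-\rho_{\ell'})H(b_{\ell\ell'}+\lambda_{\ell'}-\lambda_\ell).\tag{4}
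$$

A *plan* consists of $\rho$, $\lambda$, and a set of open links whose flows

$$
q_{\ell\ell'}=\theta_{\ell\ell'}\rho_\ell(1-\rho_{\ell'})H'(b_{\ell\ell'}+\lambda_{\ell'}-\lambda_\ell)
$$

are balanced at every layer. Its *value* is (4) with the second sum restricted to open links.

The next proposition realizes a layered market as a vehicle network. Its upper bound holds for all dynamic policies.

**Proposition 5.2.** *Fix $\Gamma\ge2$, $\delta>0$, and a finite list of rewards and link parameters. Consider an $n$-layer market built from this list, with at most $\Gamma$ links at each layer. In time polynomial in $n$, one can construct an integer $M\ge2/\delta$, a rational $\omega$, and a network over $\mathcal D$ with $2nM$ locations and bounded margins, such that the following holds. For every $K\le nM$, we have $\Pi^*(K)=O(nM)$, and*

$$
\Phi(K):=\frac{\Pi^*(K)-\omega K}{M}+\sum_\ell g_\ell(0)
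$$

*satisfies two bounds.*

1. *If $U\in C^2([0,1]^n)$ has all first and second partial derivatives bounded by $\Gamma$, then*
$$
\Phi(K)\le\max\Big\{\mathcal H(\rho,\nabla U(\rho)):\sum_\ell\rho_\ell\le K/M\Big\}+\delta n.
$$
2. *If a plan has $|\lambda_\ell|\le\Gamma$ and $\sum_\ell\rho_\ell+\delta\le K/M$, and the ends of its open links have densities in $[1/\Gamma,1-1/\Gamma]$, then $\Phi(K)$ is at least its value minus $\delta n$.*

### 5.3 A Market with Two Optimal Regimes

A *switch* has a sparse layer of density $\alpha$ and a nearly full layer of density $1-\beta$. Write $t=(\alpha+\beta)/2$. For $\eta>0$ and $\nu\in\{0,\eta\}$, define

$$
F(t,z)=(t/\eta)^2H(2z)+(1-t)^2H(b-2z)+2\nu(1-t)H(-z),\qquad f(t)=\inf_zF(t,z).
$$

The last term of $F$ represents traffic passing through the switch. For $0<t<1$, let $z(t)$ be the unique minimizer, and set $z(0)=+\infty$. The switch's *throughput* is $q(t)=\nu(1-t)H'(-z(t))$.

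**Lemma 5.3.** *In each of the cases $\nu=0$ and $\nu=\eta$, there are $\eta>0$ and a strictly concave quadratic $g$ such that $f+2g$ has exactly two maximizers $t_0<t_1<1$ on $[0,1]$. When $\nu=\eta$, they can be chosen with $q(t_0)<q(t_1)$.*

If the two regimes use different numbers of vehicles, intermediate fleet sizes are inefficient.

**Theorem 5.4.** *There is a network over $\mathcal D$ on which $\Pi^*(K)$ is not concave in $K$.*

If the two regimes have different throughputs, flow balance imposes linear equations on the regimes of connected switches.

**Theorem 5.5.** *There is $\varepsilon_{\mathcal D}>0$ such that approximating $\Pi^*(K)$ within a factor $1\pm\varepsilon_{\mathcal D}$ is NP-hard. This holds even when $K\le N$ and the margins are bounded by a constant.*

## 6 Model Extensions

For exponential demand, we can also allow travel times and time-varying parameters. There are $T$ slots $[s,s+1)$. A *trip type* $a=(i,j,s)$ is sold in continuous time during slot $s$. It has its own volume $\theta_a$, margin $b_a$, and integer travel time $\xi_a\ge1$.

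The state counts vehicles at the *nodes* $(i,s)$, where $0\le s\le T$. A sale of type $a$ moves a vehicle from $(i,s)$ to $(j,\min\{s+\xi_a,T\})$. At the end of slot $s$, the vehicles remaining at $(i,s)$ pass to $(i,s+1)$.

**Theorem 6.1.** *Under exponential demand, the optimal expected payoff from any initial state can be estimated within an additive error $\varepsilon$ with probability at least $3/4$. A randomized policy attains this payoff, in expectation, within $\varepsilon$. In both cases, the total computation is polynomial in the input length, $K$, $T$, $\max|b_a|$, and $1/\varepsilon$.*

We prove this theorem first and derive Theorem 3.2 from it.

## 7 Conclusion

Exponential demand with a common sensitivity is the only case in which vehicles have diminishing returns on every network. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, it is also the only case in which the optimal payoff has a randomized polynomial-time approximation scheme.

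Several questions remain. First, our algorithm inherits a polynomial of high degree from [12], so it establishes tractability rather than a practical method. Second, it requires the exponential formula at all prices, including negative ones, and one sensitivity to the total fare. The per-slot fares of [1] have a common sensitivity when travel times are equal. Third, the hardness result concerns the optimal payoff, and we have not determined the best approximation ratio for any non-exponential family. Fourth, our algorithm does not cover random travel times or empty-vehicle routing.

## References

[1] H. Yu, E. Wei, and R. A. Berry. Analyzing location-based advertising for vehicle service providers using effective resistances. *Proc. ACM Meas. Anal. Comput. Syst.* 3(1), 2019.

[2] A. Waserhole and V. Jost. Pricing in vehicle sharing systems: Optimization in queuing networks with product forms. *EURO J. Transp. Logist.* 5, 2016.

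[3] S. Banerjee, D. Freund, and T. Lykouris. Pricing and optimization in shared vehicle systems: An approximation framework. *Oper. Res.* 70(3), 2022.

[4] S. Benjaafar and X. Shen. Pricing in on-demand and one-way vehicle-sharing networks. *Oper. Res.* 71, 2023.

[5] A. N. Elmachtoub and J. Shi. Tight guarantees for static policies in vehicle sharing networks. arXiv:2610.13089, 2026.

[6] S. R. Balseiro, D. B. Brown, and C. Chen. Dynamic pricing of relocating resources in large networks. *Manag. Sci.* 67(7), 2021.

[7] Y. Kanoria and P. Qian. Blind dynamic resource allocation in closed networks via mirror backpressure. *Manag. Sci.* 70, 2024.

[8] Q. Chen, Y. Lei, and S. Jasin. Real-time spatial–intertemporal pricing and relocation in a ride-hailing network. *Oper. Res.* 72, 2024.

[9] J. G. Shanthikumar and D. D. Yao. Second-order properties of the throughput of a closed queueing network. *Math. Oper. Res.* 13(3), 1988.

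[10] G. Gallego and G. van Ryzin. Optimal dynamic pricing of inventories with stochastic demand over finite horizons. *Manag. Sci.* 40(8), 1994.

[11] E. Todorov. Efficient computation of optimal actions. *PNAS* 106(28), 2009.

[12] X. Chen and K. Liu. An FPRAS for counting common bases of two matroids. arXiv:2610.06724, 2026.

[13] P. Brändén and J. Huh. Lorentzian polynomials. *Ann. of Math.* 192(3), 2020.

[14] J. Huh, J. Matherne, K. Mészáros, and A. St. Dizier. Logarithmic concavity of Schur and related polynomials. *Trans. Amer. Math. Soc.* 375, 2022.

[15] J. Leake and M. Mohammadi Yekta. New bounds for integer flows and Verma modules, via denormalized Lorentzian Laurent series. arXiv:2605.15136, 2026.

[16] C. H. Papadimitriou and J. N. Tsitsiklis. The complexity of optimal queuing network control. *Math. Oper. Res.* 24(2), 1999.

[17] C. Papadimitriou, T. Pollner, A. Saberi, and D. Wajc. Online stochastic max-weight bipartite matching: Beyond prophet inequalities. arXiv:2102.10261, 2021.

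[18] Z. Zhao, X. Chen, X. Zhang, and Y. Zhou. Dynamic car dispatching and pricing: Revenue and fairness for ridesharing platforms. arXiv:2207.06318, 2022.

[19] A. Sly. Computational transition at the uniqueness threshold. *FOCS*, 2010.

[20] U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM* 45(4), 1998.

## A Proofs of Propositions 2.1 and 3.1

The value function solves the Bellman equation $\partial_TV_T=\mathcal LV_T$ with $V_0=0$. For any $u$, Dynkin's formula gives

$$
V_T(x)\le T\max\mathcal Lu+\max u-\min u.
$$

Conversely, $\mathcal L$ is convex, so $\bar u=T^{-1}\int_0^TV_t\,dt$ satisfies $\mathcal L\bar u\le V_T/T$. Hence $\max_xV_T(x)/T\to\inf_u\max\mathcal Lu$.

By opening one arc at a time at a fixed price, the provider can reach any state with bounded expected time and cost. Also, $V_T-V_{T-t}\le t\sum\theta_{ij}H_{D_{ij}}(b_{ij})$. Thus $\max V_T-\min V_T$ is bounded in $T$, which proves Proposition 2.1.

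For $D(p)=e^{-p}$, we have $H_D(z)=e^{z-1}$, attained at $p=1-z$. Therefore $\mathcal Lu=e^{-u}Qe^u$. The matrix $Q$ is irreducible, and $\mathcal Lu^*$ is constantly equal to its Perron eigenvalue. Dynkin's formula bounds every policy's average by this eigenvalue, with equality for the prices (1). ∎

## B Proof of Theorem 6.1

We use the following result.

> **Chen and Liu [12, Corollary C.22].** The input is a directed graph, an integer net outflow at each vertex, and for each arc a nonzero, non-negative, log-concave table $\phi_a(0),\dots,\phi_a(d_a)$ with interval support. There is a fully polynomial randomized approximation scheme for the sum of $\prod_a\phi_a(n_a)$ over all feasible integer flows with $0\le n_a\le d_a$.

Taking medians reduces its failure probability to any $\delta$ with $O(\ln(1/\delta))$ repetitions.

**Value function.** Let $w_a=\theta_ae^{b_a-1}$, and let $\tau_a(t)\in[0,1]$ be the remaining selling time of type $a$ at time $t$. A *schedule* $(n_a)$ gives the number of future sales of each type. It is feasible from $x$ if it never requires a vehicle at an empty node. Define

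$$
Z(t,x)=\sum_{n\text{ feasible from }x}\ \prod_a\frac{(w_a\tau_a(t))^{n_a}}{n_a!}.\tag{5}
$$

Call $a$ *available* if it belongs to the current slot and its origin is nonempty, and let $x^a$ be the state after a sale. For a current type $a$, the schedule $n+\mathbf e_a$ is feasible from $x$ exactly when $a$ is available and $n$ is feasible from $x^a$. Hence

$$
-\partial_tZ(t,x)=\sum_{a\text{ available}}w_aZ(t,x^a).
$$

Moreover, $Z(T,\cdot)=1$, and $Z$ is unchanged by the transition between slots. So $\ln Z$ solves the Bellman equation and is the value function.

Add waiting arcs $(i,s)\to(i,s+1)$ and arcs from the nodes $(i,T)$ to a sink, all with constant weight one. Then (5) counts integer flows with capacities $K$ and log-concave weights. Parallel arcs can be subdivided. A schedule has at most $KT$ sales, so rounding each $w_a\tau_a$ with relative error $\varepsilon/(KT)$ changes $\ln Z$ by $O(\varepsilon)$. The cited result therefore estimates $\ln Z$ to any required additive accuracy.

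**Policy.** Let $B=1+KT\ln(1+\sum_aw_a)$. Each slot has at most $K$ sales, so $0\le\ln Z\le B$. Let $\tau$ be the time left in the current slot. The optimal sales rates are $q_a=w_aZ(t,x^a)/Z(t,x)$. Since $Z$ is a polynomial in $\tau$ of degree at most $K$ with non-negative coefficients,

$$
\sum_aq_a=\partial_\tau\ln Z\le\min\{K/\tau,\ e^{2B}\}.\tag{6}
$$

If a policy's prices exceed the optimal ones by $\zeta_a$, Dynkin's formula shows that its expected loss is

$$
\mathbb E\int_0^T\sum_aq_a\big(1-e^{-\zeta_a}(1+\zeta_a)\big)\,dt.\tag{7}
$$

The factor in parentheses is at most $\zeta_a^2$ when $|\zeta_a|\le1$.

Fix $\eta\le1/3$. In each slot, use the grid $\tau=(1+\eta/K)^{-k}$, $k\ge0$, and close all arcs from the first grid point below $\eta e^{-2B}$. At each earlier grid point and after each sale, recompute the prices for the current state at the latest grid time. To do so, estimate each required value of $\ln Z$ within $\eta$ and clip it to $[0,B]$. There are polynomially many estimates, and we make the probability that any of them fails at most $\eta e^{-6B}$.

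By (6), each $\ln Z(\cdot,x)$ decreases by at most $\eta$ between grid points. If no estimate fails, then $|\zeta_a|\le3\eta$ on open arcs. In all cases $|\zeta_a|\le2B$ on open arcs, so the integrand in (7) is at most $e^{6B}$. The expected loss per slot is therefore at most

$$
9\eta^2K\big(2B+\ln(2/\eta)\big)+\eta+\eta,
$$

where the last two terms account for early closing and failed estimates. An inverse-polynomial $\eta$ makes the total at most $\varepsilon$. ∎

## C Proof of Theorem 3.2

**Normalization.** The spectral radius of $w=(w_{ij})$ is $\Pi^*(1)\le\Pi^*(K)$. Take a rational matrix $\hat w$ with $w\le\hat w\le2w$. Compute a number $\kappa$ between two and four times its spectral radius, and let $r=(I-\hat w/\kappa)^{-1}\mathbf 1$. Then $r>0$ and $wr\le\kappa r$.

Add $\lceil\ln r_j\rceil-\lceil\ln r_i\rceil$ to each $b_{ij}$. The added payoffs telescope, so no policy's time average changes. Afterward, $\sum w_{ij}=O(N\Pi^*(K))$. By rescaling time, we may assume

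$$
\Omega(1/N)\le\Pi^*(K)\le\sum w_{ij}\le1.
$$

**Slots.** Divide time into slots of length $\varepsilon$, and let each vehicle make at most one trip per slot. This is the model of Section 6 with unit travel times and weights $\varepsilon w_{ij}$. Its policies can be run in the original network.

Let $A(x,x')$ be the total weight of the one-slot schedules leading from $x$ to $x'$. The value over $T$ slots is $\ln Z_T$, where $Z_T=A^T\mathbf 1$. Since $A\ge I+\varepsilon Q$ entrywise, applying $A^T$ to $\psi$ gives

$$
\max_x\ln Z_T(x)\ge T\ln\big(1+\varepsilon\Pi^*(K)\big)\ge(1-\varepsilon)\,\varepsilon T\,\Pi^*(K).
$$

Any state $x'$ can be reached from any $x$ in $N$ slots using at most $KN$ trips. Such a schedule has weight at least $(\varepsilon w_{\min}/K)^{KN}$. Every row sum of $A$ is at most $e$, so

$$
e^NZ_T(x)\ge Z_{T+N}(x)\ge(\varepsilon w_{\min}/K)^{KN}Z_T(x').
$$

Thus $\ln Z_T$ varies over the states by at most $\Xi=N+KN\ln(K/(\varepsilon w_{\min}))$, which is polynomially bounded.

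Take $T=\lceil N(\Xi+1)/\varepsilon^2\rceil$, and repeatedly run the $T$-slot policy of Theorem 6.1 with additive loss one. Its average payoff is at least

$$
(1-\varepsilon)\Pi^*(K)-\frac{\Xi+1}{\varepsilon T}\ge(1-O(\varepsilon))\Pi^*(K).
$$

Repeating an optimal block cannot beat $\Pi^*(K)$, so $\min_x\ln Z_T(x)\le\varepsilon T\,\Pi^*(K)$. Hence $\ln Z_T(x)/(\varepsilon T)$ is within a factor $1\pm O(\varepsilon)$ of $\Pi^*(K)$ for every $x$. Theorem 6.1 estimates this quantity, and rescaling $\varepsilon$ completes the proof. ∎

## D Proof of Theorem 4.1

Call a positive function $Z$ on the states *good* if every matrix $(Z(y+\mathbf e_i+\mathbf e_j))_{i,j}$ has exactly one positive eigenvalue. Let $\mathsf N$ be the linear operator on polynomials with $\mathsf N(z^x)=z^x/\prod_ix_i!$. We use three facts from [13].

- A positive $Z$ is good exactly when $\mathsf N(\sum_xZ(x)z^x)$ is Lorentzian (Theorem 2.25).
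- Partial derivatives of Lorentzian polynomials are Lorentzian.
- If $\mathsf N(P_1)$ and $\mathsf N(P_2)$ are Lorentzian, so is $\mathsf N(P_1P_2)$ (Corollary 3.8).

We claim that for $\kappa\ge0$, goodness passes from $Z$ to

$$
Z'(x)=Z(x)+\kappa\mathbf 1_{\{x_i>0\}}Z(x^{ij}).
$$

If $i\ne j$, then $Z'(x)$ is the coefficient of $z^xz_j$ in $(z_j+\kappa z_i)\sum_{x'}Z(x')z^{x'}$. The claim follows by multiplication and differentiation in $z_j$.

If $i=j$ and $y_i>0$, the matrix at $y$ is multiplied by $1+\kappa$. If $i=j$ and $y_i=0$, the new matrix is obtained by multiplying row $i$ and column $i$ by $1+\kappa$ and then lowering entry $(i,i)$. None of these operations creates a positive eigenvalue.

The constant function is good. By the Lie product formula, $e^{V_T}=e^{TQ}\mathbf 1$ is good on every network, whether or not it is connected. In the strongly connected case, its normalized limit $\psi$ is good.

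After a diagonal scaling, $(e^{R_{ij}})$ thus has unit diagonal, positive entries, and one positive eigenvalue. It is therefore the Gram matrix, for a form of signature $(1,N-1)$, of unit vectors on one sheet of the hyperboloid. This means $e^{R_{ij}}=\cosh\operatorname{dist}(v_i,v_j)$. The two inequalities follow from $\cosh\ge1$ and $\cosh(s+t)\le2\cosh s\cosh t$. Substituting (2) into (1) gives (3).

Finally, add an isolated location $0$ with no arcs, use $K+1$ vehicles, and take $y=(K-1)\mathbf e_1$. The minor on $\{0,1\}$ is non-positive, so

$$
2V_T(K\mathbf e_1)\ge V_T((K+1)\mathbf e_1)+V_T((K-1)\mathbf e_1).
$$

Dividing by $T$ and letting $T\to\infty$ proves concavity. ∎

## E Proof of Lemma 5.1

Let $\mathcal E=\{Ce^{\gamma z}:C,\gamma\ge0\}$. This set is closed under locally uniform limits.

First, we show that $\mathcal C\not\subseteq\mathcal E$. Suppose that $H_D(z)=Ce^{\gamma z}$, where necessarily $C,\gamma>0$. Put $\bar D(p)=C\gamma e^{1-\gamma p}$, so that $H_{\bar D}=H_D$. Taking $z=1/\gamma-p$ gives $D\le\bar D$.

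If $D(p')<\bar D(p')$, monotonicity gives $D\le(1-\epsilon)\bar D$ on some interval $[p',p'+\epsilon]$. Choose $z$ so that the unique maximizer of $\bar D(p)(p+z)$ lies inside this interval. Then $H_D(z)<H_{\bar D}(z)$, a contradiction. Thus $D=\bar D$.

Since $\mathcal D$ is not exponential, either some $H_D$ lies outside $\mathcal E$, or two of them have different exponents and their sum does.

Second, we smooth this function. Convolution with a sufficiently narrow smooth bump gives a smooth $H_1\in\mathcal C\setminus\mathcal E$ with $H_1(-\infty)=0$ and $H_1''>0$ on some interval. Enumerate the rationals as $r_k$. Choose $\epsilon_k>0$ so that $\epsilon_kH_1(r_k+\cdot)$ has $C^2$ norm at most $2^{-k}$ on $[-k,k]$. For small $\epsilon>0$,

$$
H=H_1+\epsilon\sum_k\epsilon_kH_1(r_k+\cdot)
$$

is a $C^2$ member of $\mathcal C\setminus\mathcal E$ with $H''>0$ and $H(-\infty)=0$. In particular, $H>0$, $H'>0$, and $H'(-\infty)=0$.

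Third, suppose that $f_0$ is concave for every $b$. Since $f_0(0)=0$, the function

$$
f_0(s)/s=\min_y\big[sH(y)+s^{-1}H(b-y)\big]
$$

is non-increasing. It is also invariant under $s\mapsto1/s$, so it equals a constant $c_b$.

Fix $y$. Choosing $s$ to make the two terms equal gives $c_b\le2\sqrt{H(y)H(b-y)}$. Choosing $s^2=H'(b-y)/H'(y)$ makes $y$ the minimizer, and the AM–GM inequality gives the reverse bound. Hence $H(y)H(b-y)=H(0)H(b)$ for all $y$ and $b$. By continuity $H\in\mathcal E$, a contradiction. ∎

## F Proof of Proposition 5.2

We choose $\epsilon$, $J$, $L$, $\omega$, and $M$ in this order. The first four are independent of $n$. We write $o(1)$ for quantities that tend to zero with $\epsilon$, uniformly in $n$.

**Construction.** Approximate each link function $\theta_{\ell\ell'}H(b_{\ell\ell'}+\cdot)$ within $\epsilon$ on $[-2\Gamma-1,2\Gamma+1]$ by

$$
\hat H=\frac1J\sum_{k\in\mathbb F_J}G_k,\qquad G_k=\theta_kH_{D_k}(b_k+\cdot),
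$$

with rational parameters. By splitting terms, we may use the same prime $J$ for all links. Let $M$ be the least power of $J$ above $C_0n$, where $C_0$ is a sufficiently large constant.

Each layer receives $M$ locations, indexed by the vector space over $\mathbb F_J$ of size $M$. We add $nM$ *parking* locations. Write $g_\ell(\rho)=g_\ell(0)+c_\ell\rho+P_\ell\rho(1-\rho)$, where $P_\ell\ge0$. Call $\theta_{ij}H_{D_{ij}}(b_{ij})$ the *worth* of an arc. There are four kinds of arcs.

1. For each link $(\ell,\ell')$, join each $i\in\ell$ to each $j\in\ell'$ with parameters $(\theta_k/M,b_k,D_k)$, where $k=\langle i,j\rangle$.
2. Join each ordered pair of distinct locations in layer $\ell$ by an arc whose worth is within $\epsilon/M$ of $P_\ell/M$.
3. Give each location a round trip whose worth is within $\epsilon$ of $\omega+c_\ell$ in layer $\ell$, and within $\epsilon$ of $\omega$ at parking locations.
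4. Join one parking location to every other location, in both directions, by arcs of volume $1/M$.

The last three kinds use one fixed curve $D$ and one fixed margin at which $H_D$ is positive. The network is strongly connected. Taking $u=0$ in Proposition 2.1 gives $\Pi^*(K)=O(nM)$.

For subsets $I,I'$ of the vector space and each $k$, we have

$$
\big|\#\{(i,j)\in I\times I':\langle i,j\rangle=k\}-|I||I'|/J\big|\le M^{3/2}.\tag{8}
$$

This is Lindsey's lemma. To verify it, expand the indicator in additive characters, and note that each nontrivial character of $\langle i,j\rangle$ gives a matrix of norm $\sqrt M$.

**Upper bound.** Let $\rho_\ell(x)$ be the fraction of nonempty locations in layer $\ell$, so $\sum_\ell\rho_\ell\le K/M$. Let $E(x)$ be $K$ minus the total number of nonempty locations. We apply Proposition 2.1 to

$$
u(x)=MU(\rho(x))-LE(x).
$$

A trip changes $MU$ by at most $2\Gamma$ and $E$ by at most one. We bound the terms of $\mathcal Lu(x)$.

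Round trips contribute at most $\omega(K-E)+M\sum c_\ell\rho_\ell+\epsilon nM$. Arcs of the fourth kind contribute at most $\epsilon nM$ once $M$ is large. The remaining arcs fall into three cases.

- *The origin holds at least two vehicles.* There are at most $E$ such origins, and each contributes at most a constant that depends on $L$ but not on $\omega$. Choose $\omega$ above this constant and above $1+\max|c_\ell|$. The term $-\omega E$ then absorbs these contributions.
- *The origin holds one vehicle and the destination is nonempty.* Here $u$ increases by at most $2\Gamma-L$. Since $H_D(-\infty)=0$, these arcs contribute at most $\epsilon nM$ for large $L$.
- *The origin holds one vehicle and the destination is empty.* Within a layer, $u$ does not change, and the contribution is at most $M(P_\ell\rho_\ell(1-\rho_\ell)+\epsilon)$. Along a link, $u$ changes by $\partial_{\ell'}U-\partial_\ell U+O(1/M)$. By (8), the contribution is at most $M$ times the link's term in $\mathcal H(\rho,\nabla U)$, plus $o(1)M$.

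Summing these bounds proves the first claim for small $\epsilon$.

**Lower bound.** Fix a plan and an arbitrary function $u$. We construct a distribution $\pi$ under which $\mathbb E_\pi\mathcal Lu$ is large.

The open links carry a positive circulation, so they form disjoint strongly connected components. Their flows are bounded below by a positive constant. Consider the states with at most one vehicle per location and with $\lfloor M\rho_\ell\rfloor+\kappa_\ell$ vehicles in layer $\ell$. Here the integers $\kappa_\ell\ge0$ sum to $\lceil n'/\epsilon\rceil$ on each component of $n'$ layers, and they vanish on layers without open links. All other vehicles are parked. For large $C_0$, these states exist and all their densities are within $\epsilon$ of $\rho$.

Take an open link, and let $z=\lambda_{\ell'}-\lambda_\ell$. Let $r_k+s_k\Delta$ be a supporting line of $G_k(\Delta)$ at $z$, where $s_k\ge0$. Since $G_k\ge0$,

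$$
G_k(\Delta)\ge\tau(r_k+s_k\Delta)\qquad\text{for all }\Delta\in\mathbb R,\ \tau\in[0,1].\tag{9}
$$

Subgradients of convex functions that converge to a differentiable function converge to its derivative. Together with (8), this gives the following sums over the link's arcs from nonempty to empty locations:

$$
\sum\frac{s_k}M=M\big(q_{\ell\ell'}+o(1)\big),\qquad
\sum\frac{r_k}M=M\big(h_{\ell\ell'}-zq_{\ell\ell'}+o(1)\big).
$$

Here $h_{\ell\ell'}$ is the link's term in (4).

When $\kappa_\ell>0$, choose $\tau=\tau(x)\le1$ so that $\tau\sum s_k/M=(1-\epsilon')Mq_{\ell\ell'}$ exactly. This is possible with one $\epsilon'=o(1)$ for all links, and then $\tau=1-o(1)$. When $\kappa_\ell=0$, set $\tau=0$.

Define a Markov chain that moves a vehicle along each of these arcs at rate $\tau s_k/M$. For arcs from nonempty to empty locations within a layer, use a supporting line at zero and move at the rate given by its slope. Let $\pi$ be a stationary distribution of this chain.

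On each component, $\kappa$ is itself an irreducible Markov chain with balanced rates. Its stationary distribution is therefore uniform, as observed in [2, 3]. If the component's total is $\bar\kappa$, then

$$
\pi(\kappa_\ell>0)=\frac{\bar\kappa}{\bar\kappa+n'-1}\ge1-\epsilon.
$$

In $\mathcal Lu$, keep the round trips, bound the chain's arcs by their supporting lines as in (9), and discard the other non-negative terms. The terms involving $u$ form the chain's generator applied to $u$, so they have zero mean under $\pi$. Flow balance gives $\sum q_{\ell\ell'}(\lambda_{\ell'}-\lambda_\ell)=0$. Consequently,

$$
\max_x\mathcal Lu(x)\ge\omega K+M\Big(\text{value of the plan}-\sum_\ell g_\ell(0)-o(1)n\Big).
$$

Proposition 2.1 gives the second claim. ∎

## G Proof of Lemma 5.3

For $0<t<1$, the function $F(t,\cdot)$ is strictly convex and coercive. Its minimizer satisfies

$$
(t/\eta)^2H'(2z)=(1-t)^2H'(b-2z)+\nu(1-t)H'(-z).\tag{10}
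$$

Hence $z(t)$ is $C^1$, tends to $+\infty$ as $t\to0$, and tends to $-\infty$ as $t\to1$. The function $f$ is non-negative, upper semicontinuous, and zero at both endpoints, so it is continuous on $[0,1]$. Similarly, $f_0$ is continuous.

Put $f_\eta(s)=f(\eta s)$. Then

$$
(1-\eta s)^2f_0(s)\le f_\eta(s)\le\inf_z\big[s^2H(2z)+H(b-2z)+2\eta H(-z)\big].
$$

By Dini's theorem, $f_\eta\to f_0$ uniformly on compact sets as $\eta\to0$. Choosing $z$ very negative also gives $f_\eta(s)\le\epsilon s^2+C_\epsilon$ for every $\epsilon>0$ and all $\eta\le1$.

**Two maximizers.** By Lemma 5.1, there are $0\le s'<s^*<s''$ and $P_0,\iota>0$ with the following property. For all small $\eta$ and all $P\in[P_0,2P_0]$, the function $\varphi(s)=f_\eta(s)-Ps^2$ lies at least $\iota$ below its chord over $[s',s'']$ at $s^*$.

Take a supporting line $\Lambda$, of slope $-c$, to the least concave majorant of $\varphi$ on $[0,1/\eta]$ at $s^*$. Then $\Lambda(s^*)\ge\varphi(s^*)+\iota$, and $\varphi(s)+cs$ has maximizers on both sides of $s^*$.

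For fixed $\eta$, the maximum of $f_\eta(s)-Ps^2+cs$ is convex in $(P,c)$, and each maximizer gives a subgradient $(-s^2,s)$. Three maximizers give a subdifferential with nonempty interior. Subdifferentials at different points have disjoint interiors, so this happens for only countably many $(P,c)$. We can thus choose $P$ so that there are exactly two maximizers $s_0<s^*<s_1$. Set $2g(t)=ct/\eta-Pt^2/\eta^2$ and $t_\sigma=\eta s_\sigma$.

**Different throughputs.** We have $\Lambda(s^*)\le\max\varphi=O(1)$, $\Lambda(0)\ge0$, and $\Lambda(s'')\ge-2P_0s''^2$. Hence $c$ stays bounded as $\eta\to0$. The bound $\varphi(s)\le O(1)-P_0s^2/2$ then keeps $s_1$ bounded. In particular, $t_1<1$ for small $\eta$.

Along a subsequence, $s_\sigma\to\bar s_\sigma$. The gap $\iota$ and uniform convergence imply $\bar s_0<s^*<\bar s_1$. By (10), $z(t_\sigma)\to\bar z(\bar s_\sigma)$, where $\bar z(s)$ solves $s^2H'(2z)=H'(b-2z)$ and $\bar z(0)=+\infty$.

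The function $\bar z$ is strictly decreasing. When $\nu=\eta$, the ratios $q(t_\sigma)/\eta$ converge to the strictly ordered limits $H'(-\bar z(\bar s_\sigma))$. A small $\eta$ in the subsequence proves the lemma. ∎

**Two consequences.** Let $f^*=\max(f+2g)$. Since $g$ is strictly concave, the continuous function

$$
S(\alpha,\beta)=f^*-f\big(\tfrac{\alpha+\beta}2\big)-g(\alpha)-g(\beta)
$$

is non-negative on $[0,1]^2$ and vanishes only at $(t_0,t_0)$ and $(t_1,t_1)$.

We also need a bounded version of $z$. Let $\hat z$ be the composition of $z$ with a smooth function that has slope in $[0,1]$, equals the identity on $[-Z,Z]$, and is constant on each side outside $[-Z-1,Z+1]$. Then $\hat z\in C^1([0,1])$, and convexity gives $F(t,\hat z(t))\le\min_{|z|\le Z}F(t,z)$. By Dini's theorem, for every $\delta>0$ and all large $Z$,

$$
F(t,\hat z(t))+g(\alpha)+g(\beta)\le f^*-S(\alpha,\beta)+\delta,\qquad t=\tfrac{\alpha+\beta}2.\tag{11}
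$$

## H Proof of Theorem 5.4

Apply Lemma 5.3 with $\nu=0$. Use three layers $\mathsf A,\mathsf B_1,\mathsf B_2$ with densities $\alpha,1-\beta_1,1-\beta_2$ and rewards $g(\alpha),g(\beta_1)/2,g(\beta_2)/2$. Each link $\mathsf A\to\mathsf B_k$ has volume $1/(2\eta^2)$ and margin $0$. Each reverse link has volume $1/2$ and margin $b$.

Let $\beta=(\beta_1+\beta_2)/2$. The total density is $r=2+\alpha-2\beta$. Put $r_\sigma=2-t_\sigma$ and $d=r_0-r_1>0$. On the compact set where $r_1+d/4\le r\le r_1+3d/4$, we have $S\ge\delta_0$ for some $\delta_0>0$. Add $\tau\rho_\ell$ to every layer's reward, where $\tau=\delta_0/3$.

For each $\sigma$, take $\alpha=\beta_1=\beta_2=t_\sigma$ and $\lambda_{\mathsf B_k}-\lambda_{\mathsf A}=2z(t_\sigma)$. If $t_\sigma=0$, close all links instead. By (10), this is a plan of value $f^*+\tau r_\sigma$.

For the upper bound, take $U=U_0(\alpha+\beta)$ with $U_0'(2t)=-\frac43\hat z(t)$. Then $\partial_{\mathsf B_k}U-\partial_{\mathsf A}U=2\hat z(t)$. The inequalities $\alpha\beta\le t^2$ and $(1-\alpha)(1-\beta)\le(1-t)^2$, the concavity of $g$, and (11) give

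$$
\mathcal H(\rho,\nabla U)\le f^*-S(\alpha,\beta)+\tau r+\delta.
$$

Whenever $r\le r_1+3d/4$, the right side is at most $f^*+\tau(r_1+d/4)+\delta$.

Apply Proposition 5.2 with $\Gamma$ large enough for $U$ and both plans. Choose $K_0,K_1$ of equal parity with $K_\sigma/M\in[r_\sigma+\delta,r_\sigma+2\delta]$. For $\delta\le d/8$,

$$
\frac{\Phi(K_0)+\Phi(K_1)}2-\Phi\Big(\frac{K_0+K_1}2\Big)\ge\frac{\tau d}4-7\delta.
$$

This is positive for small $\delta$. Hence neither $\Phi$ nor $\Pi^*$ is concave. ∎

## I Proof of Theorem 5.5

**Source problem.** Feige [20] showed the following for 3CNF formulas in which each variable occurs in five clauses. It is NP-hard to distinguish satisfiable formulas from those in which every assignment violates a fixed positive fraction of the clauses.

We convert such a formula into equations over $\{0,1\}$. Introduce an unknown for each literal and the equation $v+\bar v=1$ for each variable. For each clause, require its three literals and two new unknowns to sum to three.

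Next, add a mirror unknown $y'$ for each unknown $y$, and mirror each equation by complementing its unknowns. Add copies of $y+y'=1$ until every unknown occurs in exactly six equations. Each resulting equation has the form $\sum_{i\in C}\sigma_i=k_C$, with $|C|\le5$ and $1\le k_C<|C|$.

A satisfiable formula gives a solvable system. An assignment violating $r$ equations gives a truth assignment violating at most $5r$ clauses. The number $m$ of equations is linear in the number of clauses. So for some $\epsilon_0>0$, it is NP-hard to distinguish solvable systems from those in which every assignment violates at least $\epsilon_0m$ equations.

**Market.** Apply Lemma 5.3 with $\nu=\eta$. Write $q_\sigma=q(t_\sigma)$ and $\Delta=q_1-q_0>0$.

Each unknown $i$ has layers $\mathsf A_i,\mathsf B_i$ with densities $\alpha_i,1-\beta_i$ and rewards $g(\alpha_i),g(\beta_i)$. Each equation $C$ has two *hub* layers $\mathsf X_C,\mathsf Y_C$ with reward $-P_{\rm h}(\rho-\frac12)^2$, where $P_{\rm h}$ is chosen below. Define $\theta_C>0$ by

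$$
6\theta_CH'(0)=k_Cq_1+(|C|-k_C)q_0.
$$

The links are as follows.

| Link | Volume | Margin |
|---|---|---|
| $\mathsf A_i\to\mathsf B_i$ | $\eta^{-2}$ | $0$ |
| $\mathsf B_i\to\mathsf A_i$ | $1$ | $b$ |
| $\mathsf X_C\to\mathsf A_i$ and $\mathsf B_i\to\mathsf Y_C$, for $i\in C$ | $\eta/3$ | $0$ |
| $\mathsf Y_C\to\mathsf X_C$ | $4\theta_C$ | $0$ |

There are at most $m$ unknowns and $n\le4m$ layers. Let

$$
\Phi^*=\sum_if^*+\sum_C\theta_CH(0).
$$

**Solvable systems.** Let $\sigma$ be a solution. Give the hubs density $1/2$ and potential zero. Set $\alpha_i=\beta_i=t_{\sigma_i}$ and $\lambda_{\mathsf B_i}=-\lambda_{\mathsf A_i}=z(t_{\sigma_i})$. If $t_{\sigma_i}=0$, close all links of that switch and use potential zero instead.

Equation (10) balances the flows at $\mathsf A_i$ and $\mathsf B_i$. Switch $i$ carries $q_{\sigma_i}/6$ from $\mathsf X_C$ to $\mathsf Y_C$ for each $C\ni i$. Since $\sigma$ solves equation $C$, the hubs are balanced too. This plan has value $\Phi^*$.

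**Systems far from solvable.** We construct a function $U$ that penalizes every violated equation.

The function $\eta(1-\beta)H'(\mu-z(t))$ is continuous near $(\alpha,\beta,\mu)=(t_\sigma,t_\sigma,0)$, where it equals $q_\sigma$. Choose $\zeta>0$ and small disjoint neighborhoods $\mathcal O_\sigma\subseteq[0,1]^2$ of $(t_\sigma,t_\sigma)$ such that, for $|\mu|\le\zeta$,

$$
\big|\eta(1-\beta)H'(\mu-z(t))-q_\sigma\big|\le\frac\Delta{20}\ \text{ on }\mathcal O_\sigma,\qquad
6\theta_C|H'(-\mu)-H'(0)|\le\frac\Delta4.\tag{12}
$$

Take smooth functions $\chi_\sigma:[0,1]^2\to[0,1]$, supported in $\mathcal O_\sigma$ and equal to one near $(t_\sigma,t_\sigma)$. Call a switch *settled at $\sigma$* if $\chi_\sigma(\alpha_i,\beta_i)=1$. By compactness, every unsettled switch has $S\ge\delta_0$ for some $\delta_0>0$. Set

$$
c_0=\epsilon_0\min\{\delta_0/6,\ \zeta\Delta/12,\ 1\},\qquad\delta=c_0/22.
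$$

Choose $Z$ large enough for (11). We can also keep (12) with $\hat z$ in place of $z$. Indeed, for large $Z$ the two differ on $\mathcal O_\sigma$ only if $t_\sigma=0$. In that case $q_\sigma=0$, and wherever they differ, the new expression lies between $0$ and $\eta H'(\zeta-Z)$.

Let $U_0'(2t)=-\hat z(t)$, and define

$$
\mu_C=-\zeta\sum_{\sigma\in\{0,1\}^C}\operatorname{sgn}\Big(\sum_{i\in C}\sigma_i-k_C\Big)\prod_{i\in C}\chi_{\sigma_i}(\alpha_i,\beta_i),
$$

$$
U=\sum_iU_0(\alpha_i+\beta_i)+\sum_C\big(\rho_{\mathsf Y_C}-\tfrac12\big)\mu_C.
$$

The first and second partial derivatives of $U$ are bounded independently of $m$ and $P_{\rm h}$.

First, suppose that all hubs have density $1/2$. Write $\hat z_i=\hat z((\alpha_i+\beta_i)/2)$. The coordinates of $\nabla U$ at $\mathsf A_i,\mathsf B_i,\mathsf X_C,\mathsf Y_C$ are $-\hat z_i,\hat z_i,0,\mu_C$, respectively. The links at $\mathsf Y_C$ contribute $G_C(\mu_C)$ to (4), where

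$$
G_C(\mu)=\frac\eta6\sum_{i\in C}(1-\beta_i)H(\mu-\hat z_i)+\theta_CH(-\mu).
$$

If every $\mu_C$ were zero, the links at switch $i$ would contribute at most $F(t,\hat z_i)$ with $t=(\alpha_i+\beta_i)/2$. This follows from $\alpha_i\beta_i\le t^2$ and $(1-\alpha_i)(1-\beta_i)\le(1-t)^2$. Hence (11) gives

$$
\mathcal H(\rho,\nabla U)\le\Phi^*+\delta m-\sum_iS(\alpha_i,\beta_i)+\sum_C\big(G_C(\mu_C)-G_C(0)\big).\tag{13}
$$

At most one pattern $\sigma$ has a nonzero product in $\mu_C$. For that pattern, (12) gives

$$
\Big|6G_C'(\mu)-\Big(\sum_{i\in C}\sigma_i-k_C\Big)\Delta\Big|\le\frac\Delta2\qquad(|\mu|\le\zeta).
$$

So every term in the last sum of (13) is non-positive. The term for $C$ is at most $-\zeta\Delta/12$ if all its switches are settled and their values violate $C$.

If $r$ switches are unsettled, there are at least $\epsilon_0m-6r$ such equations. The two sums in (13) therefore contribute at most $-c_0m$.

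Second, allow arbitrary hub densities. Without the hub rewards, $\mathcal H(\rho,\nabla U(\rho))$ is Lipschitz in each hub density. Since degrees are bounded, the Lipschitz constant $C_1$ is independent of $m$ and $P_{\rm h}$. Moving a hub density a distance $s$ from $1/2$ thus gains at most

$$
C_1s-P_{\rm h}s^2\le\frac{C_1^2}{4P_{\rm h}}.
$$

Choose $P_{\rm h}$ to make this at most $\delta$. Then

$$
\mathcal H(\rho,\nabla U(\rho))\le\Phi^*-c_0m+3\delta m\qquad\text{for all }\rho.
$$

**The gap.** Apply Proposition 5.2 with $K=nM$ and with $\Gamma$ large enough for $U$ and the plan above. The fleet condition on the plan holds because the hubs have density $1/2$. We obtain

$$
\Phi(K)\ge\Phi^*-4\delta m\quad\text{if the system is solvable},
$$

$$
\Phi(K)\le\Phi^*-c_0m+7\delta m\quad\text{if it is far from solvable}.
$$

The corresponding bounds on $\Pi^*(K)$ differ by $c_0mM/2$, while $\Pi^*(K)=O(mM)$.

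The construction uses only finitely many real constants, all determined by $\mathcal D$. Fixed rational approximations to them suffice both to build the network and to compute a threshold inside the gap. An approximation of $\Pi^*(K)$ with a sufficiently small constant relative error therefore distinguishes the two cases. ∎
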